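\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaDBC}{Lemma DBC}
\newtheorem*{theoremKM}{Theorem KM}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{\bf Short proofs of full-measure Borel--Cantelli and\\ Duffin--Schaeffer with a rational shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beresnevich, Hauke and Velani proved that a divergent sequence of events which is quasi-independent on average, and satisfies a one-sided mixing condition, has a limsup set of probability one. They used this to prove a Duffin--Schaeffer theorem for every rational inhomogeneous shift. We give short proofs of both theorems in their full generality. The first follows from a single application of the Cauchy--Schwarz inequality. For the second, we bound the shifted counting function pointwise by a homogeneous one. The second moment bound of Koukoulopoulos and Maynard, on which the original proof also relies, can then be used as it stands, and no overlap estimate involving the shift is needed.
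\end{abstract}

\section{Introduction}

Consider events $E_1,E_2,\dots$ in a probability space $(X,\cA,\mu)$, and write
$$
E_\infty:=\bigcap_{t\ge1}\bigcup_{i\ge t}E_i
$$
for the event that infinitely many of them occur. This event is null when $\sum\mu(E_i)$ converges. When the sum diverges, the usual tool is the following lemma; see \cite{KS} or \cite[Lemma~2.3]{Harman}.

\begin{lemmaDBC}
If
\begin{equation}\label{div}
\sum_{i=1}^\infty\mu(E_i)=\infty
\end{equation}
and, for some $C>0$,
\begin{equation}\label{qia}
\sum_{s,t\le Q}\mu(E_s\cap E_t)\le C\Big(\sum_{i\le Q}\mu(E_i)\Big)^2\qquad\text{for infinitely many }Q\in\N,
\end{equation}
then $\mu(E_\infty)\ge1/C$.
\end{lemmaDBC}

The step from positive to full measure is commonly made with a zero-one law, or with a density argument in a metric space; see \cite{BV} and \cite{AR}. Beresnevich, Hauke and Velani \cite{BHV} showed that a one-sided mixing condition suffices in every probability space (Theorem~\ref{T1} below). Their principal application is a Duffin--Schaeffer theorem for rational shifts (Theorem~\ref{TDS} below). The purpose of this paper is to simplify the proofs of these two results.

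In \cite{BHV}, Theorem~\ref{T1} comes at the end of a chain of three other theorems. The case $\mu(E_i)\not\to0$ is treated separately. Otherwise a reduction lemma extracts subfamilies of small total measure, and inclusion-exclusion is applied to these. We replace the chain by the single inequality \eqref{main}. The same argument gives the three intermediate theorems and the versions for metric spaces.

The proof of Theorem~\ref{TDS} in \cite{BHV} develops overlap estimates with a congruence condition on the numerators, by sieving in arithmetic progressions. For large approximating functions it also needs Cassels' lemma and an asymptotic formula for the measure of a union of overlapping intervals. We need none of these. We keep the congruence condition in the first moment, where it is harmless, and discard it in the second. We also count solutions with multiplicity, so that no union has to be measured.

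The results on Borel--Cantelli are stated in \S\ref{secBC} and proved in \S\ref{secBCproofs}. The result on Duffin--Schaeffer is stated in \S\ref{secDS} and proved in \S\ref{secDSproofs}. Remarks~\ref{remBC} and~\ref{remDS} record what the arguments owe to earlier work.

\section{Results on Borel--Cantelli}\label{secBC}

\subsection{Arbitrary probability spaces}

By a \emph{block} we mean a set $A=E_{q_1}\cup\dots\cup E_{q_2}$ with $q_1<q_2$.

\begin{theorem}[{\cite[Theorem~1]{BHV}}]\label{T1}
Assume \eqref{div}, \eqref{qia} and the following condition.
\begin{itemize}
\item[{\bf(M1)}] For each block $A$ and each $\delta>0$, all sufficiently large $i$ satisfy
\begin{equation}\label{mix}
\mu(A\cap E_i)\le(1+\delta)\mu(A)\mu(E_i).
\end{equation}
\end{itemize}
Then $\mu(E_\infty)=1$.
\end{theorem}

Three variants are collected in the next statement. For a finite set $\cS\subset\N$ put
$$
T(\cS):=\sum_{i\in\cS}\mu(E_i),\qquad
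P(\cS):=\sum_{\substack{s,t\in\cS\\ s<t}}\mu(E_s\cap E_t),\qquad
V(\cS):=\bigcup_{i\in\cS}E_i.
$$
Call a sequence of finite sets $\cS_k\subset\N$ \emph{$C'$-admissible} if $\min\cS_k\to\infty$ and $P(\cS_k)\le C'\,T(\cS_k)^2$ for all large $k$.

\begin{theorem}[{\cite[Theorems~2--4]{BHV}}]\label{T2}
Each of the following hypotheses implies that $\mu(E_\infty)=1$.
\begin{itemize}
\item[{\rm(a)}] Condition {\bf(M1)} holds, and for some $C',c>0$ there is a $C'$-admissible sequence with $T(\cS_k)\ge c$ for all large $k$.
\item[{\rm(b)}] There is $C'>0$ with the following property. For each $\ve>0$ there are $\ve^*\in(0,\ve)$ and a $C'$-admissible sequence such that, for each block $A$ and each $\delta>0$, all sufficiently large $k$ satisfy
$$
\ve^*\le T(\cS_k)\le\ve\qquad\text{and}\qquad\mu\big(A\cap V(\cS_k)\big)\le(1+\delta)\mu(A)T(\cS_k).
$$
\item[{\rm(c)}] There is $c_0>0$ such that, for each block $A$ and each $\delta>0$, infinitely many $i$ satisfy both $\mu(E_i)>c_0$ and \eqref{mix}.
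\end{itemize}
\end{theorem}

Note that (c) holds whenever {\bf(M1)} holds and $\limsup\mu(E_i)>0$.

\subsection{Metric measure spaces}

A measure $\mu$ on a metric space is called \emph{doubling} if $\mu(B(x,2r))/\mu(B(x,r))$ is bounded uniformly for $x\in\supp\mu$ and small $r>0$. As usual, $\mu$ is understood to be concentrated on its support.

\begin{theorem}[{\cite[Theorems~5--8]{BHV}}]\label{T3}
If $X$ is a metric space and $\mu$ is Borel regular and doubling, then Theorems~\ref{T1} and~\ref{T2} remain true with closed balls centred in $\supp\mu$ in place of blocks. Here {\rm(c)} is to be read as follows: there is $c_0>0$ and, for each $\delta>0$, an infinite set $\cI\subset\{i:\mu(E_i)>c_0\}$ such that each of these balls $A$ satisfies \eqref{mix} for all large $i\in\cI$.
\end{theorem}

\section{Proofs of the results on Borel--Cantelli}\label{secBCproofs}

All integrals are taken with respect to $\mu$.

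\subsection{Proof of Theorem~\ref{T1}}

Put $N_Q:=\sum_{i\le Q}\one_{E_i}$ and $T_Q:=\int N_Q$. Then \eqref{qia} says that $\int N_Q^2\le CT_Q^2$ for infinitely many $Q$, and we consider only these $Q$. Fix $q_1<q_2$ and $\delta>0$, let
$$
A:=\bigcup_{q_1\le i\le q_2}E_i\ \subset\ U:=\bigcup_{i\ge q_1}E_i,
$$
and choose $i_0$ so that \eqref{mix} holds for $i>i_0$. We have $N_Q\le q_1$ outside $U$. Using \eqref{mix} on $A$ and the Cauchy--Schwarz inequality on $U\setminus A$, we obtain
\begin{equation}\label{main}
T_Q=\int_{X\setminus U}N_Q+\int_AN_Q+\int_{U\setminus A}N_Q
\le q_1+i_0+(1+\delta)\mu(A)T_Q+T_Q\sqrt{C\mu(U\setminus A)}.
\end{equation}
Divide by $T_Q$, let $Q\to\infty$ and then let $\delta\to0$. By \eqref{div} this gives
$$
1\le\mu(A)+\sqrt{C\mu(U\setminus A)}.
$$
As $q_2\to\infty$ the block $A$ increases to $U$, so $\mu(U)=1$. This holds for every $q_1$, and therefore $\mu(E_\infty)=1$.\qed

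\subsection{The same argument for functions}

The remaining theorems use \eqref{main} in the following form.

\begin{lemma}\label{L1}
Let $W\in\cA$, and let $f_k\ge0$ be measurable functions such that $\int f_k^2\le K$ for all large $k$ and $f_k(x)\to0$ for each $x\notin W$. Then every $A\in\cA$ satisfies
$$
\liminf_{k\to\infty}\int f_k\ \le\ \limsup_{k\to\infty}\int_Af_k+\sqrt{K\mu(W\setminus A)}.
$$
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $U_k:=\{f_k>\eta\}$. For large $k$, Cauchy--Schwarz on $U_k\setminus A$ gives
$$
\int f_k\le\eta+\int_Af_k+\sqrt{K\mu(U_k\setminus A)}.
$$
Here $\mu(U_k\setminus A)\le\mu(W\setminus A)+\mu(U_k\setminus W)$, and the last term tends to $0$ by bounded convergence. Let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{rem}\label{remBC}
The mechanism is not new. Chung and Erd\H os \cite{CE} obtained full measure by applying the second moment method to the parts of the $E_i$ outside a block, under a pairwise hypothesis in place of \eqref{qia}. R\'enyi \cite{Renyi} used a related Hilbert space argument for mixing sequences of sets. On the circle, approximation by finite unions of intervals, with the error controlled by a second moment, is used in \cite{OpenAI}. What we observe here is that this mechanism yields all of Theorems~1--8 of \cite{BHV} directly.
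\end{rem}

\subsection{Proof of Theorem~\ref{T2}}

Let $A$ be a block. We apply Lemma~\ref{L1} with $W=E_\infty$ and the following functions. In each case $f_k(x)=0$ for all large $k$ if $x\notin E_\infty$.
\begin{itemize}
\item[(a)] Take $f_k:=T(\cS_k)^{-1}\sum_{i\in\cS_k}\one_{E_i}$ and $K:=2C'+1/c$. Then $\int f_k=1$, and {\bf(M1)} gives $\limsup\int_Af_k\le\mu(A)$.
\item[(b)] Fix $\ve>0$, and take $f_k:=T(\cS_k)^{-1}\one_{V(\cS_k)}$ and $K:=1/\ve^*$. Since $\mu(V(\cS_k))\ge T(\cS_k)-P(\cS_k)$, we have $\int f_k\ge1-C'\ve$ for large $k$. By hypothesis, $\limsup\int_Af_k\le\mu(A)$.
\item[(c)] Fix $\delta>0$ and let $i_1<i_2<\cdots$ be the indices provided by the hypothesis. Take $f_k:=\mu(E_{i_k})^{-1}\one_{E_{i_k}}$ and $K:=1/c_0$. Then $\int f_k=1$ and $\int_Af_k\le\mu(A)+\delta$.
\end{itemize}
Thus, with $\kappa=0$, $C'\ve$ and $\delta$ respectively,
\begin{equation}\label{test}
1-\kappa\le\mu(A)+\sqrt{K\mu(E_\infty\setminus A)}.
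\end{equation}
Neither $K$ nor $\kappa$ depends on $A$. Taking $q_1$ large and then $q_2$ large makes $\mu(A\triangle E_\infty)$ arbitrarily small. Hence $\mu(E_\infty)\ge1-\kappa$, and $\kappa$ can be taken as small as we please.\qed

\subsection{Proof of Theorem~\ref{T3}}

Let $A$ be a finite disjoint union of closed balls centred in $\supp\mu$. Adding the mixing inequalities for the individual balls gives the same inequalities for $A$. So \eqref{test} follows as before in cases (a)--(c). Under the hypotheses corresponding to Theorem~\ref{T1}, it follows with $\kappa=0$ and $K=C$ from Lemma~\ref{L1} applied to $N_Q/T_Q$, where $Q$ runs through the integers in \eqref{qia}.

It remains to make $\mu(A\triangle E_\infty)$ small. By regularity there is an open set $G\supset E_\infty$ with $\mu(G\setminus E_\infty)$ small. By the Vitali covering theorem for doubling measures \cite[Theorem~1.6]{Heinonen}, $G$ is, up to a null set, a countable disjoint union of closed balls centred in $\supp\mu$. Take for $A$ the union of a sufficiently large finite number of them.\qed

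\section{The Duffin--Schaeffer theorem with a rational shift}\label{secDS}

\subsection{Notation}

From now on $X=[0,1]$ and $\mu$ is Lebesgue measure. The letters $A$ and $B$ denote integers, $p$ denotes a prime, $(m,n)$ is the greatest common divisor, $\varphi$ is Euler's function and $\tau$ is the divisor function. The constants implied by $\ll$ and $O$ are absolute. We use the elementary facts that $n/\varphi(n)\le\tau(n)\ll n^{1/8}$.

\subsection{Background}

Let $\psi:\N\to\R_{\ge0}$. Duffin and Schaeffer \cite{DS} conjectured that if
\begin{equation}\label{DSsum}
\sum_{q=1}^\infty\frac{\varphi(q)\psi(q)}q=\infty,
\end{equation}
then for almost every $x$ the inequality $|qx-a|\le\psi(q)$ has infinitely many solutions with $(a,q)=1$. Koukoulopoulos and Maynard \cite{KM} proved this by means of a second moment bound. To state it, let $\theta:\N\to\R_{\ge0}$ and put
\begin{equation}\label{hdef}
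h_n(x):=\#\{b\in\Z:(b,n)=1,\ |nx-b|\le\theta(n)\},\qquad\text{so that}\quad\int h_n=\frac{2\theta(n)\varphi(n)}n.
\end{equation}
If $\theta(n)\le\frac12$, then $h_n$ agrees almost everywhere with the indicator function of the usual $n$th approximation set.

\begin{theoremKM}
If $\theta(n)\le\frac12$ for all $n$, then
\begin{equation}\label{second}
\int\Big(\sum_{n\le M}h_n\Big)^2\ll\Big(\sum_{n\le M}\int h_n\Big)^2\qquad\text{whenever}\quad\sum_{n\le M}\int h_n\ge2.
\end{equation}
\end{theoremKM}

This estimate is due to \cite[\S5]{KM}. In the form above it is contained in \cite[Theorem~2]{ABH}.

Now replace $qx-a$ by $qx-\gamma-a$. With the condition $(a,q)=1$, the conjecture becomes false for every non-zero rational $\gamma$ \cite{HMP,HL}. With no condition on $a$ it is called the weak inhomogeneous Duffin--Schaeffer conjecture. The recent preprint \cite{OpenAI} presents a much longer argument for this weak form, valid for all real $\gamma$. The theorem below keeps a coprimality condition adapted to the shift, of the kind that Chow and Technau \cite{CT} call shift-reduced, and is not contained in the statement of \cite{OpenAI}.

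\subsection{The result for rational shifts}

\begin{theorem}[{\cite[Theorem~14]{BHV}}]\label{TDS}
Let $\gamma=A/B$ with $B\ge1$ and $(A,B)=1$, and let $\psi:\N\to\R_{\ge0}$ be arbitrary. Consider the system
\begin{equation}\label{system}
|qx-\gamma-a|\le\psi(q),\qquad(A+aB,q)=1
\end{equation}
in $a\in\Z$ and $q\in\N$. If \eqref{DSsum} holds, it has infinitely many solutions for almost every $x\in[0,1]$. Otherwise it has finitely many solutions for almost every $x\in[0,1]$.
\end{theorem}

Each $q$ contributes finitely many solutions, so the weak conjecture for rational $\gamma$ follows.

The case $\gamma=0$ of Theorem~\ref{TDS} is the Duffin--Schaeffer conjecture itself. Like \cite[\S6.8.3]{BHV}, we take the homogeneous estimate of \cite{KM} as known and do not reprove it. It is the only non-elementary result that we use.

\section{Proof of the result on Duffin--Schaeffer}\label{secDSproofs}

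\subsection{Auxiliary statements}

Let $g_q(x)$ be the number of integers $a$ satisfying \eqref{system}, and put
$$
\rho(q):=\prod_{p\mid q,\ p\nmid B}\Big(1-\frac1p\Big),\qquad w_q:=2\psi(q)\rho(q).
$$
Since $\varphi(q)/q\le\rho(q)\le B\varphi(q)/q$, condition \eqref{DSsum} is equivalent to $\sum w_q=\infty$.

\begin{lemma}[First moment]\label{L2}
For every interval $I\subset[0,1]$ we have $\int_Ig_q=(\mu(I)+o(1))\,w_q$ as $q\to\infty$.
\end{lemma}

The second lemma does not involve the shift. It covers the range that Theorem~KM leaves out.

\begin{lemma}[Second moment for large $\theta$]\label{L3}
The bound \eqref{second} also holds if $\theta(n)\ge\frac12$ whenever $\theta(n)\ne0$.
\end{lemma}

We deduce the theorem first and then prove the lemmas.

\subsection{Proof of Theorem~\ref{TDS}}

The set of $x$ for which \eqref{system} has infinitely many solutions is $W:=\{x:\sum_qg_q(x)=\infty\}$. If $\sum w_q<\infty$, then $\sum g_q$ is integrable by Lemma~\ref{L2}, and so $\mu(W)=0$.

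Suppose that $\sum w_q=\infty$. The sum diverges either over the $q$ with $B\psi(q)\le\frac12$ or over the remaining $q$. Keep a class on which it diverges and set $\psi=0$ on the other. This can only shrink $W$. Now define
$$
\theta(Bq):=B\psi(q)\quad(q\in\N),\qquad\theta(n):=0\quad(B\nmid n).
$$
By Theorem~KM or Lemma~\ref{L3}, this function $\theta$ satisfies \eqref{second}.

If $a$ satisfies \eqref{system}, then $b:=A+aB$ is coprime to both $B$ and $q$, and $|Bqx-b|\le B\psi(q)$. Together with \eqref{hdef}, this gives
\begin{equation}\label{dom}
g_q\le h_{Bq}\qquad\text{and}\qquad\int h_{Bq}=\frac{2\psi(q)\varphi(Bq)}q=\varphi(B)\,w_q.
\end{equation}
For large $Q$ put
$$
f_Q:=\sum_{q\le Q}g_q\Big/\sum_{q\le Q}w_q.
$$
By \eqref{dom}, and \eqref{second} with $M=BQ$, we have $\int f_Q^2\le K$ for all large $Q$, where $K\ll\varphi(B)^2$. Outside $W$ the numerator of $f_Q$ stays bounded, so $f_Q\to0$ there. By Lemma~\ref{L2}, $\int_Jf_Q\to\mu(J)$ for every finite union of intervals $J\subset[0,1]$, including $J=[0,1]$. Lemma~\ref{L1} now yields
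$$
1\le\mu(J)+\sqrt{K\mu(W\setminus J)}.
$$
We may choose $J$ with $\mu(J\triangle W)$ arbitrarily small, and therefore $\mu(W)=1$.\qed

\begin{rem}\label{remDS}
The centres $(a+\gamma)/q$ are already written as reduced fractions with denominator $Bq$ in \cite[Lemma~4]{BHV}. There the condition $b\equiv A\pmod B$ is carried through the overlap estimates, which produces a constant independent of $B$. Discarding the condition in \eqref{dom} costs a factor $\varphi(B)^2$. This is irrelevant for a fixed rational shift, because any finite $K$ will do. Uniformity in $B$ does matter for \cite[Theorem~13]{BHV} and its consequences for Liouville shifts, which we do not reprove.
\end{rem}

\subsection{Proof of Lemma~\ref{L2}}

No prime factor of $B$ divides $A+aB$. If $(d,B)=1$, then $d\mid A+aB$ for exactly one residue class of $a$ modulo $d$. Inclusion-exclusion therefore shows that, for every real interval $Y$ of length $y$,
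\begin{equation}\label{count}
\#\{a\in Y\cap\Z:(A+aB,q)=1\}=\rho(q)y+O(\tau(q)).
\end{equation}
Substituting $t=qx-\gamma-a$ for each $a$, we get
$$
\int_Ig_q=\frac1q\int_{-\psi(q)}^{\psi(q)}\#\{a\in\Z:a+\gamma+t\in qI,\ (A+aB,q)=1\}\,dt
=w_q\Big(\mu(I)+O\Big(\frac{\tau(q)}{q\rho(q)}\Big)\Big).
$$
The error term tends to $0$ because $q\rho(q)\ge\varphi(q)\ge q/\tau(q)$.\qed

\subsection{Proof of Lemma~\ref{L3}}

The argument is the overlap count of Pollington and Vaughan \cite{PV}, in the range where inclusion-exclusion suffices. It is enough to show that, if $\theta(m),\theta(n)\ge\frac12$, then
\begin{equation}\label{pair}
\int h_mh_n\le\one_{m=n}\int h_n+O\Big(\int h_m\int h_n\Big).
\end{equation}
Let $r$ be the smaller and $R$ the larger of $\theta(m)/m$ and $\theta(n)/n$, and put
$$
L:=\lcm(m,n),\qquad N:=\frac Lm\cdot\frac Ln,\qquad D:=2RL.
$$
The assumption on $\theta$ gives $D\ge\max(L/m,L/n)\ge\sqrt N$.

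By periodicity, $\int h_mh_n$ is the sum of the lengths of the intersections
$$
\Big[\frac{a-\theta(m)}m,\frac{a+\theta(m)}m\Big]\cap\Big[\frac{b-\theta(n)}n,\frac{b+\theta(n)}n\Big]
$$
over $1\le a\le m$ and $b\in\Z$ with $(a,m)=(b,n)=1$. Each length is at most $2r$, and vanishes unless the integer $c:=aL/m-bL/n$ satisfies $|c|\le D$. The value $c=0$ occurs only when $m=n$ and $a=b$. These pairs give the first term of \eqref{pair}.

A given $c\ne0$ arises from $\varphi(m)\varphi(n)\pi(c)$ pairs. Here $\pi(c)$ is the probability that $Z:=aL/m-bL/n$ is congruent to $c$ modulo $L$, when $a$ and $b$ are independent uniformly random units modulo $m$ and $n$. By the Chinese Remainder Theorem, $\pi(c)$ is the product over $p^k\,\|\,L$ of the probabilities that $Z\equiv c\pmod{p^k}$. There are two cases.
\begin{itemize}
\item If $p\mid N$, then $p$ divides exactly one of $L/m$ and $L/n$, so $Z$ is a uniformly random unit modulo $p^k$. The probability is $0$ if $p\mid c$, and $p^{-k}(1-1/p)^{-1}$ otherwise.
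\item If $p\nmid N$, then $Z$ is the difference of two independent uniformly random units modulo $p^k$. The probability is $p^{-k}(1-1/p)^{-1}$ if $p\mid c$, and $p^{-k}(1-2/p)(1-1/p)^{-2}\le p^{-k}$ otherwise.
\end{itemize}
Hence, for $c\ge1$,
$$
\pi(\pm c)\le\frac{\one_{(c,N)=1}}L\cdot\frac N{\varphi(N)}\cdot\frac c{\varphi(c)}.
$$
Now use $c/\varphi(c)\le\zeta(2)\sum_{d\mid c}1/d$, write $c=de$, and count the $e\le D/d$ coprime to $N$ by \eqref{count} with $A=0$ and $B=1$. This gives
$$
\sum_{1\le|c|\le D}\pi(c)\ll\frac N{L\varphi(N)}\sum_{d\le D}\frac1d\Big(\frac Dd\cdot\frac{\varphi(N)}N+\tau(N)\Big)
\ll\frac{D+\tau(N)^2\log(2D)}L\ll\frac DL=2R,
$$
since $\tau(N)^2\ll N^{1/4}\le D^{1/2}$. The pairs with $c\ne0$ therefore contribute $O(rR\,\varphi(m)\varphi(n))$. As $4rR\,\varphi(m)\varphi(n)=\int h_m\int h_n$, this proves \eqref{pair}.\qed

\begin{thebibliography}{99}

\bibitem{ABH}
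C.~Aistleitner, B.~Borda, and M.~Hauke.
On the metric theory of approximations by reduced fractions: a quantitative Koukoulopoulos--Maynard theorem.
{\em Compos. Math.}, 159(2):207--231, 2023.

\bibitem{AR}
D.~Allen and F.~A. Ram\'irez.
Independence inheritance and Diophantine approximation for systems of linear forms.
{\em Int. Math. Res. Not. IMRN}, 2023.

\bibitem{BHV}
V.~Beresnevich, M.~Hauke, and S.~Velani.
Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer.
Preprint, arXiv:2406.19198, 2024.

\bibitem{BV}
V.~Beresnevich and S.~Velani.
The divergence Borel--Cantelli Lemma revisited.
{\em J. Math. Anal. Appl.}, 519(1):126750, 2023.

\bibitem{CT}
S.~Chow and N.~Technau.
Littlewood and Duffin--Schaeffer-type problems in Diophantine approximation.
{\em Mem. Amer. Math. Soc.}, 2024. arXiv:2010.09069.

\bibitem{CE}
K.~L. Chung and P.~Erd\H os.
On the application of the Borel--Cantelli lemma.
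{\em Trans. Amer. Math. Soc.}, 72:179--186, 1952.

\bibitem{DS}
R.~J. Duffin and A.~C. Schaeffer.
Khintchine's problem in metric Diophantine approximation.
{\em Duke Math. J.}, 8:243--255, 1941.

\bibitem{Harman}
G.~Harman.
{\em Metric number theory}.
Oxford University Press, 1998.

\bibitem{HMP}
M.~Hauke-Treuer, J.~Maynard, and A.~Pollington.
Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture.
Preprint, 2026.

\bibitem{HL}
Y.~He and L.~Liao.
Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture for a residual set of shifts.
Preprint, arXiv:2609.30870, 2026.

\bibitem{Heinonen}
J.~Heinonen.
{\em Lectures on analysis on metric spaces}.
Springer, New York, 2001.

\bibitem{KS}
S.~Kochen and C.~Stone.
A note on the Borel--Cantelli lemma.
{\em Illinois J. Math.}, 8:248--251, 1964.

\bibitem{KM}
D.~Koukoulopoulos and J.~Maynard.
On the Duffin--Schaeffer conjecture.
{\em Ann. of Math. (2)}, 192(1):251--307, 2020.

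\bibitem{OpenAI}
OpenAI.
The weak inhomogeneous Duffin--Schaeffer conjecture.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{PV}
A.~D. Pollington and R.~C. Vaughan.
The $k$-dimensional Duffin and Schaeffer conjecture.
{\em Mathematika}, 37(2):190--200, 1990.

\bibitem{Renyi}
A.~R\'enyi.
On mixing sequences of sets.
{\em Acta Math. Acad. Sci. Hungar.}, 9:215--228, 1958.

\end{thebibliography}

\end{document}
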